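\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The Matrix Hyperbolic Cosine Algorithm without Golden--Thompson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Zouzias's theorem on the matrix
hyperbolic cosine algorithm, with the same algorithm, hypotheses and constants.
The existing analysis rests on the Golden--Thompson inequality. Ours
differentiates the potential along one step of the algorithm and observes that a
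single quantity bounds both the second derivative of the potential and its own
first derivative. Apart from calculus and the spectral theorem, it needs only
the convexity of the scalar exponential and the inequality $2xy\le x^2+y^2$.
\end{abstract}

\section{Introduction}

Chernoff bounds for sums of random matrices go back to Ahlswede and
Winter~\cite{AW}, who controlled the trace of the exponential of the sum by
removing one summand at a time. Their tool was the Golden--Thompson inequality
$\tr \e^{A+B}\le\tr(\e^A\e^B)$ for symmetric matrices~\cite{Golden,Thompson}.
Tropp later obtained sharper bounds from Lieb's concavity theorem~\cite{Tropp}.
On the algorithmic side, Wigderson and Xiao derandomized the Ahlswede--Winter
bound with pessimistic estimators~\cite{WX}. Zouzias~\cite{Z} then showed that a
plain greedy rule is enough: as in Spencer's strategy for balancing
vectors~\cite{Spencer}, always choose the summand that minimizes the trace of a
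hyperbolic cosine. From this theorem he derived deterministic algorithms for
expanding Cayley graphs and for spectral and element-wise sparsification.

The proof in~\cite{Z} combines a dilation, a Bernstein-type bound on a matrix
moment generating function, and the Golden--Thompson inequality. The first two
are routine, and the difficulty caused by non-commutativity sits in the third.
Later analyses of the algorithm rely on it as well~\cite{KZ,KOWZ}. The
classical proof of Golden--Thompson passes to the limit in the Lie product
formula, after bounding traces of long alternating products by induction or by
majorization; see~\cite{FT}. A recent elementary proof by Kumar and
Meka~\cite{KM} gives a stronger result, by deforming the two spectra and
integrating an inequality for truncated cubes. In this paper we show that the
theorem needs none of this. The steps of the algorithm have bounded norm, and
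for such steps one estimate on a first derivative does all the work.

\paragraph{Organization of the Paper.}
The rest of this section states the result, relates it to earlier work and
fixes notation. The algorithm and its analysis are in \S~\ref{sec:main}. Two
routine proofs are in the Appendix.

\subsection*{Our Results}

We reprove the main theorem of~\cite[\S~2]{Z} in full.

\begin{theorem}[Summary of Theorem~\ref{thm:main}]
Suppose that in each of $t$ rounds we are offered finitely many symmetric
matrices of size $n$ and norm at most $\gamma$. Suppose also that, under some
distribution on each round's offer, the mean is zero and the second moment has
norm at most $\rho^2$. For $0<\eps<1$, the matrix hyperbolic cosine algorithm
selects one matrix per round so that the average of the selected matrices has
norm at most $\frac{\gamma\ln(2n)}{t\eps}+\frac{\eps\rho^2}{\gamma}$.
\end{theorem}

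The idea is as follows. Let $W$ be the current sum and $H$ a candidate step with
$\norm{H}\le1$, and put $g_k(s)=\tr(H^k\e^{W+sH})$. We want to bound $g_0$. Its
second derivative is at most $g_2$, but the variance hypothesis says nothing
directly about $g_2(s)$ for $s>0$, because the weight $\e^{W+sH}$ depends on
$H$. Nor can we replace this weight by $\e^s\e^W$ through the semi-definite
order, since the exponential is not operator monotone. Instead we differentiate
once more. The computation that bounds $g_0''$ also bounds $g_2'$, and the
system closes:
\[
 g_0'=g_1,\qquad g_1'\le g_2,\qquad g_2'\le g_2 .
\]
What remains is an exercise in one real variable.

The ingredients have precedents. The potential function and the averaging
argument are those of~\cite{Spencer,Z}. The inequality that we obtain for $g_0$
(Lemma~\ref{lem:step}) is a familiar consequence of Golden--Thompson, and only
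its proof is at issue here. Second-derivative bounds such as $g_0''\le g_2$ are
standard in semi-definite optimization~\cite{Nesterov}. The closest earlier work
is the exponential mean value trace inequality of Paulin, Mackey and
Tropp~\cite{PMT}, which refines a lemma of Mackey et al.~\cite{MJCFT} and was
developed for Stein's method of exchangeable pairs. The first inequality
in~\eqref{eq:key} below is its infinitesimal form, which we prove directly.
Bounding a Taylor remainder by a differential inequality is in the spirit of
Bach's self-concordant analysis~\cite{Bach}. Our contribution is to apply the
derivative estimate to $H^2$ as well as to $H$, and thereby to remove
Golden--Thompson at no cost in the constants. We have not found this argument in
the literature.

\paragraph{Preliminaries.}
We write $[m]=\{1,\dots,m\}$, and $\Sym^{n\times n}$ for the real symmetric
matrices of size $n$. The symbol $\norm{\cdot}$ denotes the Euclidean norm of a
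vector and the operator norm of a matrix, and $b_1,\dots,b_n$ is the standard
basis of $\mathbb{R}^n$.

\paragraph{Functions of Matrices.}
For a square matrix $A$, let $\e^A=\sum_{k\ge0}A^k/k!$ and
$\cosh A=(\e^A+\e^{-A})/2$. For $W,M\in\Sym^{n\times n}$, evaluating the traces
in an orthonormal eigenbasis of $W$ gives
\begin{equation}\label{eq:basic}
 \tr(M\e^W)\le\norm{M}\tr\e^W
 \qquad\text{and}\qquad
 \e^{\norm{W}}\le 2\tr\cosh W .
\end{equation}
We also need the textbook formula for the derivative of the exponential. Its
short proof is recalled in the Appendix.

\begin{lemma}\label{lem:derivative}
Let $A=\diag(a_1,\dots,a_n)$ and $H$ be in $\Sym^{n\times n}$. The derivative of
$\e^{A+\delta H}$ at $\delta=0$ has entries $L_{ij}H_{ij}$, where
\[
 L_{ii}=\e^{a_i}
 \qquad\text{and}\qquad
 0\le L_{ij}\le\frac{\e^{a_i}+\e^{a_j}}{2}.
\]
\end{lemma}

\section{Balancing Matrices: a direct analysis of the potential}\label{sec:main}

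We first bound the effect of a single step on the trace exponential.

\begin{lemma}\label{lem:step}
Let $W,H\in\Sym^{n\times n}$ with $\norm{H}\le1$. For every $\eps\ge0$,
\[
 \tr\e^{W+\eps H}\ \le\ \tr\e^W+\eps\tr(H\e^W)+(\e^\eps-1-\eps)\tr(H^2\e^W).
\]
\end{lemma}

\begin{proof}
Let $g_k(s)=\tr(H^k\e^{W+sH})$ for $k=0,1,2$. Fix $s$. Conjugating $W$ and $H$
by the same orthogonal matrix changes none of the $g_k$, so we may assume that
$W+sH=\diag(a_1,\dots,a_n)$. Lemma~\ref{lem:derivative} gives
$g_0'(s)=\sum_i\e^{a_i}H_{ii}=g_1(s)$. For $k\in\{1,2\}$ and $K=H^k$, it gives
\begin{equation}\label{eq:key}
\begin{aligned}
 g_k'(s)=\sum_{i,j}L_{ij}H_{ij}K_{ij}
 &\le\sum_{i,j}\frac{\e^{a_i}+\e^{a_j}}{2}\cdot\frac{H_{ij}^2+K_{ij}^2}{2}\\
 &=\sum_i\e^{a_i}\,\frac{\norm{Hb_i}^2+\norm{Kb_i}^2}{2}
 \ \le\ \sum_i\e^{a_i}\norm{Hb_i}^2=g_2(s).
\end{aligned}
\end{equation}
Here we used, in order, $2xy\le x^2+y^2$, the symmetry of $H$ and $K$, and
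$\norm{Kb_i}\le\norm{Hb_i}$, which holds because $\norm{H}\le1$.

The case $k=2$ says that $\e^{-s}g_2(s)$ is non-increasing. Together with the
case $k=1$, this yields
\[
 g_0''(s)=g_1'(s)\le g_2(s)\le\e^s g_2(0)\qquad\text{for all }s\ge0.
\]
Integrating twice from $0$ gives
$g_0(\eps)\le g_0(0)+\eps g_1(0)+(\e^\eps-1-\eps)g_2(0)$, as claimed. \qed
\end{proof}

Next we recall the algorithm of~\cite{Z} and prove its guarantee. Ties in
Step~4 may be broken arbitrarily.

\begin{algorithm}[H]
\caption{Matrix Hyperbolic Cosine~\cite{Z}}\label{alg:mhc}
\begin{algorithmic}[1]
\Procedure{Matrix-Hyperbolic}{$\{f_j\}$, $\eps$, $t$}
\State $\theta\gets\eps/\gamma$ and $W_0\gets0$
\For{$i=1$ to $t$}
  \State $x_i^*\gets\argmin_{x\in[m]}\tr\cosh\bigl(W_{i-1}+\theta f_i(x)\bigr)$
  \State $W_i\gets W_{i-1}+\theta f_i(x_i^*)$
\EndFor
\State \textbf{return} $x_1^*,\dots,x_t^*$
\EndProcedure
\end{algorithmic}
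\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\gamma>0$ and $0<\eps<1$. For $j\in[t]$, let $f_j:[m]\to\Sym^{n\times n}$
satisfy $\norm{f_j(x)}\le\gamma$ for all $x\in[m]$, and suppose that some random
variable $X_j$ on $[m]$ has $\EE f_j(X_j)=0$ and
$\norm{\EE f_j(X_j)^2}\le\rho^2$. Then the output of Algorithm~\ref{alg:mhc}
satisfies
\[
 \norm{\frac1t\sum_{j=1}^t f_j(x_j^*)}
 \ \le\ \frac{\gamma\ln(2n)}{t\eps}+\frac{\eps\rho^2}{\gamma}.
\]
\end{theorem}

\begin{proof}
Put $\kappa=\eps^2\rho^2/\gamma^2$. In round $i$, let $W=W_{i-1}$, which is a
fixed matrix, and let $H=f_i(X_i)/\gamma$. Then $\norm{H}\le1$, $\EE H=0$ and
$\norm{\EE H^2}\le\rho^2/\gamma^2$. Apply Lemma~\ref{lem:step} to $(W,H)$ and to
$(-W,-H)$, and take expectations. The linear terms vanish.
By~\eqref{eq:basic} and $\e^\eps-1-\eps\le(\e-2)\eps^2\le\eps^2$, we get
\[
 \EE\tr\e^{\pm(W+\eps H)}\le(1+\kappa)\tr\e^{\pm W}.
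\]
Add these two inequalities. Since $\eps H=\theta f_i(X_i)$ and a minimum is at
most an average,
\begin{equation}\label{eq:round}
 \tr\cosh W_i\ \le\ \EE\tr\cosh(W_{i-1}+\eps H)\ \le\ \e^{\kappa}\tr\cosh W_{i-1}.
\end{equation}
As $\tr\cosh W_0=n$, it follows from~\eqref{eq:basic} that
$\e^{\norm{W_t}}\le2\tr\cosh W_t\le2n\,\e^{t\kappa}$. Hence
$\norm{W_t}\le\ln(2n)+t\kappa$, and dividing by $t\theta=t\eps/\gamma$ proves
the theorem. \qed
\end{proof}

\begin{remark}
Inequality~\eqref{eq:round} is the per-round estimate on which the applications
in~\cite{Z} draw. They sometimes solve Step~4 only approximately. If each
minimum is attained within a factor $\e^\delta$, then $\kappa$ becomes
$\kappa+\delta$ and the bound grows by $\gamma\delta/\eps$. Independence of the
$X_j$, assumed in~\cite{Z}, plays no role, and $f_i$ may be chosen after
$x_1^*,\dots,x_{i-1}^*$ are known.
\end{remark}

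In particular, we recover the deterministic strategy for the balancing matrices
game of~\cite{Z}.

\begin{corollary}\label{cor:game}
Let $M_1,\dots,M_n\in\Sym^{n\times n}$, each of norm at most one, be revealed
one at a time. There is a deterministic rule that assigns a sign $s_i$ to $M_i$
on arrival and achieves $\norm{\sum_{i=1}^n s_iM_i}\le2\sqrt{n\ln(2n)}$.
\end{corollary}

Zouzias also asked whether $\OO(\sqrt n)$ can be achieved when all the matrices
are known in advance. A recent preprint of Akbas and Sra~\cite{AS} answers this
question affirmatively, by methods that are very different from the greedy rule
studied here.

\begin{thebibliography}{99}

\bibitem{AW}
R.~Ahlswede and A.~Winter.
Strong converse for identification via quantum channels.
\emph{IEEE Trans. Inform. Theory}, 48:569--579, 2002.

\bibitem{AS}
E.~Akbas and S.~Sra.
A proof of the matrix Spencer conjecture.
arXiv:2608.28816, 2026.

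\bibitem{Bach}
F.~Bach.
Self-concordant analysis for logistic regression.
\emph{Electron. J. Stat.}, 4:384--414, 2010.

\bibitem{FT}
P.~J. Forrester and C.~J. Thompson.
The Golden--Thompson inequality: historical aspects and random matrix
applications. arXiv:1408.2008, 2014.

\bibitem{Golden}
S.~Golden.
Lower bounds for the Helmholtz function.
\emph{Phys. Rev.}, 137:B1127--B1128, 1965.

\bibitem{KM}
R.~Kumar and R.~Meka.
A non-commutative binomial theorem, extensions, and applications.
arXiv:2611.33774, 2026.

\bibitem{KOWZ}
D.~Kunisky, T.~Oertel, N.~Wengiel, and P.~Zhang.
Asymptotic bounds and online algorithms for average-case matrix discrepancy.
arXiv:2410.23915, 2024.

\bibitem{KZ}
D.~Kunisky and P.~Zhang.
Average-case matrix discrepancy: asymptotics and online algorithms.
arXiv:2307.10055, 2023.

\bibitem{MJCFT}
L.~Mackey, M.~I. Jordan, R.~Y. Chen, B.~Farrell, and J.~A. Tropp.
Matrix concentration inequalities via the method of exchangeable pairs.
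\emph{Ann. Probab.}, 42:906--945, 2014.

\bibitem{Nesterov}
Yu.~Nesterov.
Smoothing technique and its applications in semidefinite optimization.
\emph{Math. Program.}, 110:245--259, 2007.

\bibitem{PMT}
D.~Paulin, L.~Mackey, and J.~A. Tropp.
Deriving matrix concentration inequalities from kernel couplings.
arXiv:1305.0612, 2013. See also Lemma~12.3 of the same authors'
Efron--Stein inequalities for random matrices, arXiv:1408.3470.

\bibitem{Spencer}
J.~Spencer.
Balancing games.
\emph{J. Combin. Theory Ser. B}, 23:68--74, 1977.

\bibitem{Thompson}
C.~J. Thompson.
Inequality with applications in statistical mechanics.
\emph{J. Math. Phys.}, 6:1812--1813, 1965.

\bibitem{Tropp}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.}, 12:389--434, 2012.

\bibitem{WX}
A.~Wigderson and D.~Xiao.
Derandomizing the Ahlswede--Winter matrix-valued Chernoff bound using
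pessimistic estimators, and applications.
\emph{Theory Comput.}, 4:53--76, 2008.

\bibitem{Z}
A.~Zouzias.
A matrix hyperbolic cosine algorithm and applications.
In \emph{Proc. ICALP}, 2012. arXiv:1103.2793.

\end{thebibliography}

\section*{Appendix}
\section*{Omitted Proofs}

\begin{proof}(of Lemma~\ref{lem:derivative})
Integrating the derivative of $u\mapsto\e^{u(A+\delta H)}\e^{(1-u)A}$ over
$[0,1]$ gives Duhamel's formula
\[
 \e^{A+\delta H}-\e^A=\delta\int_0^1\e^{u(A+\delta H)}\,H\,\e^{(1-u)A}\,du .
\]
Divide by $\delta$ and let $\delta\to0$. Since $A$ is diagonal, the limit has
entries $L_{ij}H_{ij}$ with $L_{ij}=\int_0^1\e^{ua_i+(1-u)a_j}\,du$. The
integrand is positive, equals $\e^{a_i}$ when $i=j$, and is at most
$u\e^{a_i}+(1-u)\e^{a_j}$ by convexity. \qed
\end{proof}

\begin{proof}(of Corollary~\ref{cor:game})
Take $m=2$, $f_j(x)=(-1)^xM_j$ and $X_j$ uniform. Theorem~\ref{thm:main} applies
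with $\gamma=\rho=1$, $t=n$ and $\eps=\sqrt{\ln(2n)/n}<1$. It bounds the norm of
the signed sum by $\ln(2n)/\eps+n\eps=2\sqrt{n\ln(2n)}$. Round $i$ of the
algorithm uses only $M_1,\dots,M_i$. \qed
\end{proof}

\end{document}
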